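# Joint measurements beyond quantum cloning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal cloning turns $N$ copies of a pure state in dimension $d$ into a joint measurement of all observables, with depolarising noise $d/(N+d)$. We show that this noise is not minimal for any $N$ and $d$, and that the minimal noise is of order $N^{-d/(d-1)}$ in each fixed dimension. We construct a single covariant measurement that attains this order for all POVMs and all input states, pure or mixed. We also prove that no scheme has a smaller order of error, whatever its noise model. For spin 1/2 the optimal noise is thus of order $1/N^2$, against $2/(N+2)$ for cloning.

## I. Introduction

Noncommuting observables can be measured together if some noise is accepted [1,2]. A natural method is to clone the system approximately and measure one observable on each clone. D'Ariano, Macchiavello and Sacchi [3] studied how good this method is. They found that the universal $1\to3$ cloner measures three orthogonal components of a spin 1/2 with shrinking factor $5/9$, which is not ideal. They concluded that joint measurements call for cloners with reduced covariance. For these three components the best factor is $1/\sqrt3$ [2]. Cloners adapted to particular spin observables were studied in Refs. [4,5].

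Cloning has since become a standard source of bounds valid for arbitrary measurements [6,7]. For a single input copy, better general bounds are known, both for a fixed number of measurements [8,9] and for all measurements at once [10,11]. For one qubit, the threshold visibility for all POVMs is exactly $1/2$ [12].

Less is known when several copies are available. Carmeli *et al.* [13] introduced joint measurability on $N$ copies and found the two-copy factor $\sqrt3/2$ for three orthogonal spin components. Further qubit families are treated in Ref. [14]. To our knowledge, the best bound for general $N$ and arbitrary measurements is that of Tendick, Budroni and Quintino [15]. It is obtained from the optimal $N\to M$ cloner, is stated for pure inputs, and gives noise of order $1/N$ when there are many measurements.

In this paper we find the optimal order of the noise, $N^{-d/(d-1)}$. Cloning therefore misses the optimum by a factor that diverges with $N$. The measurement that attains the optimal order is itself covariant under all unitaries. The gain comes from a classical read-out that is not the Born rule applied to a cloned or re-prepared state.

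The results are stated in section II, where we also improve on cloning for every finite $N$. Section III contains the construction, and section IV the matching lower bound. Section V compares the result with finite cloners and applies it to angular momentum. Section VI lists what remains open.

## II. The cloning case: joint measurements on $N$ copies

In this section we fix the setting, recall the cloning bound, and state our results. We then prove the simplest of them.

### A. Optimal $N\to M$ cloning

Let $\mathcal H=\mathbb C^d$ with $d\ge2$, and put
$$m=d-1,\qquad \gamma=\frac d{d-1}=1+\frac1m\in(1,2].$$
The symbols $a,u,v,\psi$ denote unit vectors, and $du,dv$ denote the normalised invariant measure. The symmetric subspace of $L$ copies is $\mathcal S_L$, with dimension $D_L=\binom{L+m}{m}$. Any POVM $A=\{A_k\}$ with finitely many outcomes can be written as
$$A_k=\sum_i w_{ki}|a_{ki}\rangle\langle a_{ki}|,\qquad w_{ki}\ge0,\qquad \sum_{k,i}w_{ki}=d. \tag{1}$$

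A *scheme on $N$ copies* consists of one POVM $G$ on $\mathcal H^{\otimes N}$, with outcome $\lambda$, and a response distribution $p(k|A,\lambda)$ for every $A$. Its statistics are
$$P(k|A,\rho)=\int p(k|A,\lambda)\,\mathrm{Tr}[\rho^{\otimes N}G(d\lambda)]. \tag{2}$$
Sampling the responses of several POVMs from the same $\lambda$ gives a joint measurement in the sense of Ref. [13]. We say that the scheme has *noise* $\varepsilon$ if, for all $A$ and $\rho$,
$$P(k|A,\rho)=(1-\varepsilon)\,\mathrm{Tr}[\rho A_k]+\varepsilon\,\frac{\mathrm{Tr}A_k}{d}. \tag{3}$$

On pure inputs, the optimal universal $N\to M$ cloner [16] depolarises each clone with visibility $N(M+d)/[M(N+d)]$. Any $M$ POVMs can therefore be measured jointly with noise [15]
$$\varepsilon_{\rm cl}(N,M)=\frac{d\,(M-N)}{M(N+d)}. \tag{4}$$
The case $N=1$, $M=3$, $d=2$ gives the factor $5/9$ of Ref. [3].

To cover all POVMs one takes $M\to\infty$, and the noise becomes $d/(N+d)$. This limit is realised by the coherent-state POVM $D_N|v\rangle\langle v|^{\otimes N}dv$ with response $\langle v|A_k|v\rangle$. Indeed, on input $\psi^{\otimes N}$ the variable $x=|\langle a|v\rangle|^2$ has mean
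$$\mathbb E\,x=\frac{1+N|\langle a|\psi\rangle|^2}{N+d}. \tag{5}$$

### B. Statement of the results

For each $d\ge2$ there are positive constants $c_d$ and $C_d$ such that the following hold for every $N\ge1$.

**(A)** *There is a scheme on $N$ copies that satisfies Eq. (3) for all POVMs and all states, pure or mixed, with*
$$\varepsilon\le C_d\,N^{-d/(d-1)}.$$

**(B)** *For every scheme on $N$ copies, the probability of the answer "yes" in the test $\{|a\rangle\langle a|,\mathbb 1-|a\rangle\langle a|\}$ obeys*
$$\sup_{a,\psi}\Big|P(\mathrm{yes}|a,\psi)-|\langle a|\psi\rangle|^2\Big|\ge c_d\,N^{-d/(d-1)}.$$

**(C)** *There is a scheme on $N$ copies that satisfies Eq. (3) for all POVMs and all pure states, with*
$$1-\varepsilon=\frac{N}{N+d}\,(1+\tau),\qquad \tau=\frac1{(N+d)(N+d+1)-(d-1)^2}.$$

Equation (3) implies a total variation error of at most $\varepsilon$. Hence (A) and (B) fix the order both of the minimal depolarising noise and of the minimal worst-case total variation error. Statement (C) shows that $d/(N+d)$ is not optimal even for small $N$.

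### C. Improving on cloning for every $N$

To prove (C) we keep the coherent-state POVM and change the response. Put $\ell=N+d$ and $x=\sin^2(\theta/2)$. Consider the rotation matrix element [17]
$$R(x)=\langle \ell,m|e^{-i\theta J_y}|\ell,m\rangle=(1-x)^mP^{(0,2m)}_{N+1}(1-2x),$$
where $P_n^{(\alpha,\beta)}$ is a Jacobi polynomial. Since $R$ is real, it equals $\langle\cos\theta J_y\rangle$. The eigenvalues of $J_y$ are integers, and $1-\cos k\theta\le2k^2x$ for integer $k$. Therefore
$$0\le 1-R(x)\le 2x\langle J_y^2\rangle=x\,[\ell(\ell+1)-m^2]=x/\tau .$$
It follows that
$$\varphi(x)=x-\tau(1-x)\,[1-R(x)]$$
satisfies $0\le\varphi(x)\le x$.

On input $\psi^{\otimes N}$, the density of $x=|\langle a|v\rangle|^2$ is $(1-x)^{m-1}$ times a polynomial of degree at most $N$. This is seen by averaging $|\langle v|\psi\rangle|^{2N}$ over the unitaries that fix the ray of $a$. Orthogonality of the Jacobi polynomials with weight $(1-x)^{2m}$ then gives $\mathbb E[(1-x)R(x)]=0$. Hence
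$$\mathbb E\,\varphi(x)=(1+\tau)\,\mathbb E\,x-\tau. \tag{6}$$

Given $v$, we output $k$ with probability $\sum_iw_{ki}\,\varphi(|\langle a_{ki}|v\rangle|^2)$. These numbers sum to at most one, because $\varphi(x)\le x$. Following Barrett [10], we distribute the remaining probability according to $\mathrm{Tr}A_k/d$.

By Eqs. (5) and (6), the resulting distribution is $(1+\tau)\frac N{N+d}\langle\psi|A_k|\psi\rangle$ plus a multiple of $\mathrm{Tr}A_k$. Normalisation fixes this multiple, and (C) follows.

## III. The covariant construction: joint measurement of all POVMs

In this section we prove (A). The unit in the numerator of Eq. (5) is the extra quantum of antinormal ordering, familiar from heterodyne detection. We remove almost all of it with a measurement that is also sensitive to one excitation above a coherent state. We first work on a symmetric subspace, and then pass to mixed states and general POVMs.

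### A. The measurement on the symmetric subspace

Fix $1\le L\le N$. For each $v$, define an isometry $W_v:\mathcal H\to\mathcal S_L$ by
$$W_vv=v^{\otimes L},\qquad W_vb=\frac1{\sqrt L}\sum_{i=1}^Lv^{\otimes(i-1)}\otimes b\otimes v^{\otimes(L-i)}\quad(b\perp v).$$
The projectors
$$P_0(v)=W_v|v\rangle\langle v|W_v^\dagger,\qquad P_1(v)=W_v(\mathbb 1-|v\rangle\langle v|)W_v^\dagger$$
have ranks $1$ and $m$. By Schur's lemma, $D_L\int P_0\,dv=\mathbb 1$ and $D_L\int P_1\,dv=m\mathbb 1$. Therefore
$$G_L(dv,du)=D_L\,W_v|u\rangle\langle u|W_v^\dagger\,dv\,du \tag{7}$$
is a covariant POVM on $\mathcal S_L$. We need three identities.

*Normal ordering.* Let $n_a=\sum_{i=1}^L|a\rangle\langle a|^{(i)}$ be the number operator of mode $a$. On $\mathcal S_L$ it equals $\hat a^\dagger\hat a$, where $\hat a^\dagger:\mathcal S_{L-1}\to\mathcal S_L$ is the creation operator. Put
$$a_\perp=a-\langle v|a\rangle v,\qquad \tilde a=\sqrt L\,\langle v|a\rangle v+a_\perp .$$
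Then $W_v\tilde a=\hat a^\dagger v^{\otimes(L-1)}$. Completeness of the coherent states in $\mathcal S_{L-1}$ gives
$$D_{L-1}\int W_v|\tilde a\rangle\langle\tilde a|W_v^\dagger\,dv=n_a . \tag{8}$$

*Integration by parts.* For a function $H$ on projective space, let
$$\Delta H(v)=\sum_{i=1}^m\partial_{z_i}\partial_{\bar z_i}H\!\left(\frac{v+z}{|v+z|}\right)\Big|_{z=0},\qquad z\in v^\perp .$$
This is a constant multiple of the Fubini–Study Laplacian, so it is symmetric with respect to $dv$. The vector $(v+z)^{\otimes L}=v^{\otimes L}+\sqrt L\,W_vz+O(|z|^2)$ is holomorphic in $z$ and has squared norm $(1+|z|^2)^L$. Hence
$$\Delta P_0=L(P_1-mP_0).$$
Multiplying by a smooth function $\nu(v)$ and integrating by parts, we obtain
$$\int W_v\big(\nu\mathbb 1-\beta|v\rangle\langle v|\big)W_v^\dagger\,dv=0,\qquad \beta=d\,\nu+\frac{\Delta\nu}L . \tag{9}$$
If $\nu$ depends only on $x=|\langle a|v\rangle|^2$, the chain rule gives
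$$\Delta\nu=x(1-x)\,\nu''+(1-d\,x)\,\nu' . \tag{10}$$

*Read-out of a positive operator.* A positive definite operator $X$ on $\mathcal H$ is the covariance of a complex Gaussian vector $\xi$:
$$X=\frac1{\pi^d\det X}\int|\xi\rangle\langle\xi|\,e^{-\langle\xi|X^{-1}|\xi\rangle}\,d^{2d}\xi .$$
Write $\xi=\sqrt r\,u$, so that $d^{2d}\xi=\frac{\pi^d}{(d-1)!}r^{d-1}dr\,du$. Integrating over $r$ gives
$$X=\int f_X(u)\,|u\rangle\langle u|\,du,\qquad f_X(u)=\frac{d}{\det X\;\langle u|X^{-1}|u\rangle^{d+1}} . \tag{11}$$
This is the decomposition underlying the Scrooge ensemble [18]. In terms of the extreme eigenvalues of $X$,
$$0\le f_X\le d\,\lambda_{\max}^{\,d}\big/\lambda_{\min}^{\,m}. \tag{12}$$

### B. The joint measurement of the number operators

The operator $|\tilde a\rangle\langle\tilde a|$ in Eq. (8) is singular, so Eq. (11) does not apply to it. Adding white noise makes it invertible at the price of a large response, much as in the single-copy trade-off between noise and loss [19]. Equation (9) lets us add most of this noise without changing the integral.

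Define the constants
$$\kappa=d+4,\qquad t=\frac{N^{-1/m}}{4\kappa},\qquad \sigma=\kappa(4\kappa+1)^2\,t,$$
and the functions
$$s=|\tilde a|^2=1+(L-1)x,\qquad \nu=t\,s^\gamma .$$
With $\beta$ as in Eq. (9), we set
$$X_a(v)=|\tilde a\rangle\langle\tilde a|+(\nu+\sigma)\mathbb 1-\beta|v\rangle\langle v| . \tag{13}$$
Equations (8) and (9) give the exact identity
$$D_L\int W_vX_a(v)W_v^\dagger\,dv=\frac{L+m}{L}\,n_a+d\sigma\,\mathbb 1 . \tag{14}$$

We now show that
$$\tfrac12\,\nu\,\mathbb 1\le X_a(v)\le(2\kappa+1)^2s\,\mathbb 1 . \tag{15}$$
Since $1\le s\le N$, we have $\nu\le s/(4\kappa)$. By Eq. (10),
$$\frac{\Delta\nu}L=\frac{t\gamma}{L}\Big[(\gamma-1)(L-1)^2x(1-x)s^{\gamma-2}+(1-d\,x)(L-1)s^{\gamma-1}\Big].$$
This vanishes for $L=1$. For $L\ge2$, the inequality $(L-1)x\le s$ bounds it above by $\gamma^2ts^{\gamma-1}\le4\nu$ and below by $-d\gamma\nu/L\ge-d\,\nu$. Thus
$$0\le\beta\le\kappa\nu .$$
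The upper bound in Eq. (15) follows from $X_a\le(s+\nu+\sigma)\mathbb 1$ and $\sigma\le(4\kappa+1)^2/4$.

For the lower bound, put $y=Lx$, so that $s\le y+1$. If $y<4\kappa$, then $\beta\le\kappa t(4\kappa+1)^2=\sigma$, and so $X_a\ge\nu\mathbb 1$. If $y\ge4\kappa$, we use
$$y\,|v\rangle\langle v|=|\tilde a-a_\perp\rangle\langle\tilde a-a_\perp|\le2|\tilde a\rangle\langle\tilde a|+2\,\mathbb 1 .$$
In this range $2\kappa\nu/y\le s/(2y)\le1$ and $2\kappa\nu/y\le\nu/2$. Therefore
$$\beta|v\rangle\langle v|\le|\tilde a\rangle\langle\tilde a|+\tfrac12\nu\mathbb 1,$$
which completes the proof of Eq. (15).

We insert Eq. (15) into Eq. (12). The powers of $s$ cancel because $\gamma m=d$, and we find
$$f_{X_a(v)}(u)\le\Gamma N,\qquad \Gamma=d\,(2\kappa+1)^{2d}(8\kappa)^m .$$
Finally, define
$$g_a(v,u)=\frac{L\,f_{X_a(v)}(u)+m\,d\sigma}{L+m}.$$
Since $d\sigma\le\Gamma N$, Eqs. (7), (11) and (14) yield
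$$\int g_a\,G_L(dv,du)=n_a+d\sigma\,\mathbb 1,\qquad 0\le g_a\le\Gamma N . \tag{16}$$
The added occupation number $d\sigma$ is of order $N^{-1/m}$, uniformly in $L\le N$. Equation (16) also holds for $L=0$, with the trivial measurement and $g_a=d\sigma$.

### C. Mixed states and arbitrary POVMs

We first extend Eq. (16) to all of $\mathcal H^{\otimes N}$. By Schur–Weyl duality, this space is a direct sum of irreducible representations of $U(d)$, labelled by $L_1\ge\dots\ge L_d\ge0$ with $\sum_iL_i=N$. By Young's rule, each of them occurs in the corresponding product $\mathcal S_{L_1}\otimes\dots\otimes\mathcal S_{L_d}$ [20].

There is thus an equivariant isometry from $\mathcal H^{\otimes N}$ into a direct sum of such products. It intertwines the total number operator $n_a$ with the sum of the $d$ number operators of the factors, since both generate the action of $e^{i\theta|a\rangle\langle a|}$.

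We apply this isometry, measure the label of the summand, and measure $G_{L_i}$ on the $i$th factor. Let $h_a\in[0,1]$ be the sum of the $d$ responses $g_a$, divided by $d\,\Gamma N$. By Eq. (16), its mean in any state of $\mathcal H^{\otimes N}$ is $(\langle n_a\rangle+d^2\sigma)/(d\,\Gamma N)$. On input $\rho^{\otimes N}$ this reads
$$\mathbb E\,h_a=q\left(\langle a|\rho|a\rangle+B\,N^{-\gamma}\right),\qquad q=\frac1{d\,\Gamma},\quad B=\frac{d^2(4\kappa+1)^2}4 . \tag{17}$$
The measurement does not depend on $a$, and the constants $q,B$ do not depend on $N$.

It remains to remove the factor $q$ and to normalise the responses. We do both by rejection sampling on blocks of geometrically decreasing size. Put
$$\omega=(1-q/d)^{1/3},\qquad N_r=\big\lfloor(1-\omega)\,\omega^{r-1}N\big\rfloor\quad(r=1,2,\dots).$$
Let $r_0\ge0$ be the number of nonzero $N_r$. Since $\sum_rN_r\le N$, we can perform the measurement just described on disjoint blocks of sizes $N_1,\dots,N_{r_0}$. This defines $G$. The records of different blocks are independent.

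Given a POVM as in Eq. (1), the response is computed in rounds $r=1,\dots,r_0$:

1. Draw a fresh pair $(k,i)$ with probability $w_{ki}/d$.
2. Evaluate $h_{a_{ki}}$ on the record of block $r$. With that probability, output $k$ and stop.

If no round stops, we output $k$ with probability $\mathrm{Tr}A_k/d$.

By Eq. (17), once round $r$ is reached it outputs $k$ with probability
$$\frac qd\left(\mathrm{Tr}[\rho A_k]+BN_r^{-\gamma}\,\mathrm{Tr}A_k\right).$$
The sum over $k$ is at least $q/d$ and depends on neither $\rho$ nor $A$. The probability $\pi_r$ that the first $r-1$ rounds all fail is therefore also independent of $\rho$ and $A$, and $\pi_r\le\omega^{3(r-1)}$. Consequently Eq. (3) holds exactly, with
$$\varepsilon=\pi_{r_0+1}+qB\sum_{r=1}^{r_0}\pi_rN_r^{-\gamma}.$$

For $r\le r_0$ we have $N_r\ge\frac12(1-\omega)\omega^{r-1}N$. Moreover $\omega^{r_0}<[(1-\omega)N]^{-1}$. Using $\gamma\le2$ and summing the geometric series, we obtain
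$$\varepsilon\le\left(1+\frac{4qB}{1-\omega}\right)\big[(1-\omega)N\big]^{-\gamma}. \tag{18}$$
This proves (A).

## IV. Optimality of the rate

In this section we prove (B). An accurate scheme must say "yes" very rarely on states orthogonal to $a$, and with probability of order $1/N$ at distance $1/\sqrt N$ from them. This forces it to rely on outcomes whose amplitude is much smaller than its gradient. We show that such outcomes carry little weight.

### A. An inequality for polynomials

For every polynomial $F$ of one complex variable and every $c>0$,
$$\int_{|\zeta|\le1}|F'|^2\,\mathbf 1\big[|F|^2\le c|F'|^2\big]\,d^2\zeta\le5c\int_{|\zeta|\le5}|F|^2\,d^2\zeta . \tag{19}$$

To prove this, we may take $F$ nonconstant. Put
$$S=\max_{|\zeta|\le4}|F|,\qquad S'=\max_{|\zeta|\le1}|F'| .$$
Suppose that $F(\zeta)=w$ has $n(w)\ge1$ solutions $\zeta_i$ in the closed unit disc, counted with multiplicity. Then $|F-w|\le2S$ for $|\zeta|\le4$.

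Each Blaschke factor $4(\zeta-\zeta_i)/(16-\bar\zeta_i\zeta)$ has modulus one on $|\zeta|=4$ and modulus at most $6/7$ for $|\zeta|\le2$. Dividing $F-w$ by these factors and applying the maximum principle gives
$$|F-w|\le2S\,(6/7)^{n(w)}\qquad(|\zeta|\le2).$$
Cauchy's estimate gives the same bound for $S'$. Since $4n(36/49)^n\le5$ for all $n$, we conclude that $n(w)\,S'^2\le5S^2$.

The indicator in Eq. (19) restricts the integral to points where $|F|^2\le cS'^2$. The change of variable $w=F(\zeta)$ therefore bounds the left side by
$$\int_{|w|^2\le cS'^2}n(w)\,d^2w\le5\pi cS^2 .$$
The mean value inequality gives $\pi S^2\le\int_{|\zeta|\le5}|F|^2\,d^2\zeta$, and Eq. (19) follows.

### B. The minimum error

Let $\delta>0$ be any upper bound on the supremum in (B), and put $K=e^{2d}$. Since $\gamma>1$, it suffices to treat the case
$$\delta\le\frac1{32K^4N}. \tag{20}$$
After refining the outcomes, we can write $G(d\lambda)=|\Psi_\lambda\rangle\langle\Psi_\lambda|\,\mu(d\lambda)$. Let $f_a(\lambda)\in[0,1]$ be the response "yes".

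Fix a unit vector $e_0$ and identify $e_0^\perp$ with $\mathbb C^m$. The amplitudes
$$F_\lambda(z)=\big\langle\Psi_\lambda\big|(e_0+z/\sqrt N)^{\otimes N}\big\rangle$$
are polynomials in $z\in\mathbb C^m$, and
$$1\le\int|F_\lambda(z)|^2\,d\mu=\left(1+|z|^2/N\right)^N\le e^{|z|^2}. \tag{21}$$
We omit the index $\lambda$ from now on.

Take a point $z_0$ of the unit polydisc and a unit vector $\xi\in\mathbb C^m$. Choose $a$ proportional to $\xi-\langle z_0|\xi\rangle e_0/\sqrt N$. For the state proportional to $e_0+z/\sqrt N$, the ideal probability of "yes" is
$$\frac{|\langle\xi|z-z_0\rangle|^2}{N\,(1+|\langle z_0|\xi\rangle|^2/N)\,(1+|z|^2/N)} .$$
If $|z-z_0|\le1$, then $|z|^2\le2d$, and the product of the two brackets in the denominator is at most $d(1+2d)\le K$. For such $z$, the function $Q(z)=\int f_a|F(z)|^2d\mu$ therefore satisfies
$$\frac{|\langle\xi|z-z_0\rangle|^2}{KN}-\delta\le Q(z)\le K\left(\frac{|\langle\xi|z-z_0\rangle|^2}N+\delta\right). \tag{22}$$

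We convert Eq. (22) into bounds on derivatives at $z_0$. For a unit vector $w\in\mathbb C^m$, expand
$$F(z_0+\zeta w)=\sum_kb_k(w)\,\zeta^k,\qquad I_k(w)=\int f_a\,|b_k(w)|^2\,d\mu .$$
The average of $Q(z_0+\zeta w)$ over the circle $|\zeta|=h$ equals $\sum_kI_k(w)h^{2k}$.

First, $I_0=Q(z_0)\le K\delta$. For $w\perp\xi$, the choice $h=1$ gives $I_1(w)\le K\delta$. Adding these bounds over an orthonormal basis of $\xi^\perp$, we find
$$\int f_a\left(|F|^2+|\nabla F|^2-|\partial_\xi F|^2\right)d\mu\le mK\delta . \tag{23}$$
Here $|\nabla F|^2=\sum_i|\partial_iF|^2$, and all quantities are evaluated at $z_0$.

Next take $w=\xi$. The choice $h=1$ gives $\sum_kI_k(\xi)\le2K/N$. The choice $h=1/(2K)$ then gives
$$\frac{h^2}{KN}-\delta\le K\delta+h^2I_1(\xi)+\frac{2Kh^4}N .$$
Together with Eq. (20), this implies
$$\int f_a\,|\partial_\xi F|^2\,d\mu=I_1(\xi)\ge\frac1{2KN}-8K^3\delta\ge\frac1{4KN}. \tag{24}$$

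Put $\vartheta=8mK^2N\delta$, which is less than one by Eq. (20). We subtract Eq. (23), divided by $\vartheta$, from Eq. (24). Since $0\le f_a\le1$,
$$\frac1{8KN}\le\int\left[\,|\partial_\xi F|^2-\frac{|F|^2+|\nabla F|^2-|\partial_\xi F|^2}{\vartheta}\,\right]_+d\mu , \tag{25}$$
where $[\,\cdot\,]_+$ is the positive part. The response no longer appears, so we can average over $\xi$ and $z_0$.

The integrand in Eq. (25) is at most $|\nabla F|^2$. It vanishes unless both
$$|F|^2\le\vartheta|\nabla F|^2\qquad\text{and}\qquad|\partial_\xi F|^2\ge(1-\vartheta)|\nabla F|^2 .$$
When $\nabla F\ne0$, the second condition holds for a fraction $\vartheta^{m-1}$ of the unit vectors $\xi$. Averaging over $\xi$ and using $|\nabla F|^2\le m\max_i|\partial_iF|^2$, we get
$$\frac1{8KN}\le m\,\vartheta^{m-1}\sum_{i=1}^m\int|\partial_iF|^2\,\mathbf 1\big[|F|^2\le m\vartheta\,|\partial_iF|^2\big]\,d\mu .$$

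We now average $z_0$ over the unit polydisc. In the $i$th term we apply Eq. (19) to the $i$th coordinate, with $c=m\vartheta$. The points that occur satisfy $|z|^2\le m+24$, so Eq. (21) gives
$$\frac1{8KN}\le125\,m^3e^{m+24}\,\vartheta^m .$$
Hence $\vartheta$ is at least a constant times $N^{-1/m}$. Since $\delta=\vartheta/(8mK^2N)$, it follows that $\delta\ge c_dN^{-1-1/m}$. This proves (B).

The bound does not rely on having infinitely many tests. Choose a finite set of projectors $|a\rangle\langle a|$ that approximates every rank-one projector within $\frac12c_dN^{-\gamma}$ in operator norm. A joint measurement of this set extends to all tests by answering with the nearest element. Its error on the set is therefore at least $\frac12c_dN^{-\gamma}$, even if it uses a cloner tailored to that set.

## V. Finite cloners and joint spin measurements

We first compare (A) with a cloner that has finitely many outputs. The noise in Eq. (4) increases with $M$, and for $N\le M\le2N$ it is at least $(M-N)/(3N^2)$. Hence, for $N\ge(3C_d)^{d-1}$, the scheme of section III has less noise than the optimal $N\to M$ cloner as soon as
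$$M-N>3C_d\,N^{(d-2)/(d-1)} .$$
For qubits the right side is a constant. Measuring *all* qubit POVMs jointly thus costs no more noise than universal cloning needs to produce a fixed number of additional copies. For small $N$, statement (C) improves on Eq. (4) whenever $M>d/\tau$.

Reference [3] also raised the problem of a joint measurement of angular momentum with discrete outcomes. Our results determine the order of the smallest bias when all components are measured. Identify a spin $j$ with $\mathcal S_N$ for $d=2$ and $N=2j$.

The operators $|\psi\rangle\langle\psi|^{\otimes N}$ span all operators on $\mathcal S_N$. Statement (A) therefore shows that the effects
$$\tfrac12\left[\mathbb 1\pm(1-\varepsilon)\,\mathbf n\cdot\mathbf J/j\right]$$
are jointly measurable for all unit vectors $\mathbf n$, with $\varepsilon=O(j^{-2})$. Assigning the values $\pm j$ to the two outcomes reproduces $\langle\mathbf n\cdot\mathbf J\rangle$ in every state, with bias $O(1/j)$.

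Conversely, any estimate $Y\in[-j,j]$ of $\mathbf n\cdot\mathbf J$ defines a response $(1+Y/j)/2$. By (B), its bias is at least $c_2/(2j)$ in the worst case over directions and spin coherent states. The minimal bias for outcomes in the spectrum is thus of order $1/j$. This statement concerns mean values only, and not variances.

## VI. Conclusions

The noise needed to measure all observables jointly on $N$ copies is of order $N^{-d/(d-1)}$. It can be taken to be exactly depolarising, for mixed as well as pure inputs, and no other form of error allows a better order. For this task universal cloning is suboptimal at every $N$, and by a factor of order $N^{1/(d-1)}$ for large $N$.

We have not determined the leading constant. The constants $c_d$ and $C_d$ given by the proofs are far apart, and the bound (18) falls below the cloning noise only for very large $N$. At small $N$ the gain we prove is the modest one in (C). The exact thresholds, the optimal dependence on $d$, and the crossover as the number of measurements grows remain open. The measurement of section III is also collective, and we do not know whether measurements on individual copies can reach the same rate.
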